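# Sharp error bounds and convergent expansions for scattering by a slab of micro-resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohn and Shipman proved that a slab of lossy micro-resonators of period $\eta$ scatters like a homogeneous magnetic slab as $\eta\to0$. Their theorem gives no rate, and it keeps the frequency and the loss $\rho$ fixed. We bound the error in the scattering matrix uniformly in the frequency, through the resonance. The error is $O(\eta/\rho)$ for graded slabs and $O(\eta+\eta^2/\rho)$ for periodic slabs. The resulting thresholds $\rho\gg\eta$ and $\rho\gg\eta^2$ are both sharp. For a periodic slab, lossless or not, we also prove that away from the pole of the effective permeability the scattering matrix is a convergent power series in $\eta$, up to $O(e^{-c/\eta})$.

## 1. Setting and results

### 1.1 The model

We use the model of Kohn and Shipman [1] for the resonators of Pendry et al. [2]. Let $Y=(0,1)^2$, and let $G\Subset Y$ be a Lipschitz domain with $Y^*=Y\setminus\overline G$ connected. One macroscopic period of the slab is $\Omega=(0,L)\times(0,2\pi)$, with faces $\Sigma=\{x_1=0\}\cup\{x_1=L\}$. Both $N=L/\eta$ and $2\pi/\eta$ are integers. Let $\Omega_i$ be the union of the resonators $\eta(n+G)\subset\Omega$. Put $\Omega_e=\Omega\setminus\overline{\Omega_i}$ and $\Gamma=\partial\Omega_i$.

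Outside the slab $\varepsilon=\mu=1$. Inside, the permittivity, permeability and surface conductivity are $\varepsilon(x,x/\eta)$, $\mu(x,x/\eta)$ and $\eta^{-1}\sigma(x,x/\eta)$. Let $A$ be the tensor $\varepsilon^{-1}$ rotated by a right angle, and put $b=\omega^2\mu$ and $\gamma=-i\omega/\sigma$. These functions of $(x,y)$ are measurable and $Y$-periodic in $y$, $2\pi$-periodic in $x_2$, and $\Lambda$-Lipschitz in $x$. We assume
$$
\begin{gathered}
A=A^T,\qquad |A|,|b|,|\gamma|,\omega\le\Lambda,\qquad \operatorname{Re}A\ge\Lambda^{-1},\quad \operatorname{Re}b\ge\Lambda^{-1},\\
\operatorname{Im}A\le0\le\operatorname{Im}b,\qquad \operatorname{Im}\gamma\le-\rho .
\end{gathered}\tag{H}
$$
The number $\rho\in[0,1]$ measures the ohmic loss. Unless stated otherwise, constants depend only on $\Lambda,G,L$. In particular they do not depend on $\rho$ or $\omega$.

The magnetic field $h$ belongs to $V=H^1_\kappa(\Omega_e)\oplus H^1(\Omega_i)$, where the subscript means $h(x+2\pi e_2)=e^{2\pi i\kappa}h(x)$ with $\kappa\in\mathbb R$. Its jump on $\Gamma$ is $[h]=h_i-h_e$.

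Let $v_m^\pm$ be the coefficients of $v$ on the two faces in the basis $(2\pi)^{-1/2}e^{i(m+\kappa)x_2}$. Let $\nu_m=(\omega^2-(m+\kappa)^2)^{1/2}\in[0,\infty)\cup i(0,\infty)$. Put
$$
\langle\mathcal Nu,v\rangle=-i\sum_{\pm,m}\nu_mu_m^\pm\overline{v_m^\pm},\qquad Rv=\big(\sqrt{\nu_m}\,v_m^\pm\big)_{\pm,\ \nu_m>0}.
$$
With coefficients evaluated at $(x,x/\eta)$, define
$$
\mathfrak a_\eta(h,v)=\int_{\Omega\setminus\Gamma}(A\nabla h\cdot\nabla\bar v-bh\bar v)+\eta\int_\Gamma\gamma[h][\bar v]+\langle\mathcal Nh,v\rangle .
$$
The scattering problem with flux-normalized incoming amplitudes $\alpha$ is
$$
\mathfrak a_\eta(h,v)=-2i\,\alpha\cdot\overline{Rv}\qquad(v\in V).\tag{1.1}
$$
The scattering matrix is defined by $S_\eta\alpha=Rh-\alpha$.

For $\xi\in\mathbb C^2$, let $\chi[\xi](x,\cdot)\in H^1_{\rm per}(Y^*)$ have mean zero and satisfy $\int_{Y^*}A(\xi+\nabla_y\chi[\xi])\cdot\nabla v=0$ for all periodic $v$. Set
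$$
A^*\xi=\int_{Y^*}A(\xi+\nabla_y\chi[\xi]),\quad b_e=\int_{Y^*}b,\quad b_i=\int_Gb,\quad g=\int_{\partial G}\gamma,\quad z=g-b_i .
$$
As usual, $A^*$ is symmetric, $\operatorname{Re}A^*\ge c$ and $\operatorname{Im}A^*\le0$. The effective permeability of [1] is $b^*/\omega^2$, where
$$
b^*=b_e+\frac{b_ig}{z}=b_e-g+\frac{g^2}z=b_e+b_i+\frac{b_i^2}z .\tag{1.2}
$$
Resonance means that $z$ is small. We have $|z|\ge\rho|\partial G|$. Since also $b^*=b_e+b_i|g/z|^2-g|b_i/z|^2$,
$$
\operatorname{Im}b^*\gtrsim\rho/|z|^2 .\tag{1.3}
$$

The homogenized field $u\in H^1_\kappa(\Omega)$ solves (1.1) with the form $\int_\Omega(A^*\nabla u\cdot\nabla\bar v-b^*u\bar v)+\langle\mathcal Nu,v\rangle$. Its scattering matrix is $S_0$. The two-scale limits of $h$ and $\nabla h$ are
$$
h^0=(1_{Y^*}+\tfrac gz1_G)\,u,\qquad \xi^0=1_{Y^*}(\nabla u+\nabla_y\chi[\nabla u]).
$$
We measure two-scale convergence with the unfolding operator $\mathcal Uf(x,y)=f(\eta\lfloor x/\eta\rfloor+\eta y)$.

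### 1.2 Previous results

Kohn and Shipman [1] proved that $h$ and $\nabla h$ converge strongly two-scale and that $S_\eta\to S_0$. They work with fixed $\omega$, fixed $\rho>0$, and coefficients continuous in $x$. Qualitative theorems for three-dimensional rings followed [3, 4].

The quantitative results I know for this interface model concern the infinite periodic array. Shipman [5] obtained convergent power series for its Bloch waves. Cooper, Kamotski and Smyshlyaev [6, §7.4] obtained operator error estimates for the self-adjoint, coercive problem in the whole space.

For non-resonant, piecewise locally periodic operators with uniformly bounded inverses, Senik [7] obtains the rates $\eta$ in $L^2$ and $\eta^{1/2}$ in $H^1$ in the Lipschitz case. Rates for scattering by other microstructures appear in [8, 9, 10]. Exponentially accurate homogenization without boundaries is in [11]. Bouchitté, Bourel and Manca [12] observed, for random resonators, that removing the loss after homogenizing can leave an absorbing medium. They noted that this order of limits is only one possible choice.

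### 1.3 New results

**Theorem 1 (general slabs).** Let $\rho>0$ and $\eta\le\eta_0(\Lambda,G,L)$. Both scattering problems are uniquely solvable, and for $|\alpha|=1$,
$$
\|S_\eta-S_0\|\le C\,\eta/\rho,\qquad \|\mathcal Uh-h^0\|_{L^2(\Omega\times Y)}\le C\eta\rho^{-3/2},
$$
$$
\|\mathcal U\nabla h-\xi^0\|_{L^2(\Omega\times Y)}+\|h-u\|_{H^{1/2}(\Sigma)}\le C\big(\eta^{1/2}\rho^{-1/2}+\eta\rho^{-3/2}\big).
$$
If the coefficients are only continuous in $x$, uniformly in $y$, the left sides tend to zero for fixed $\rho$.

The last sentence recovers the convergence theorems of [1].

Call the slab *periodic* if $A,b,\gamma$ do not depend on $x$. In Theorems 2–4 the coefficients do not depend on $x_2$, so each incident order can be treated separately. We label it $m=0$, assume $\nu:=\nu_0\ge\Lambda^{-1}$, and seek
$$
h(x+\eta e_2)=e^{i\kappa\eta}h(x),\qquad u=U(x_1)e^{i\kappa x_2}.
$$
For $\rho>0$ these are the solutions of Theorem 1, by uniqueness. The symbols $S_\eta,S_0$ then denote the $2\times2$ matrices of reflection and transmission coefficients.

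**Theorem 2 (convergent expansion).** Let the slab be periodic, with $\rho\ge0$ and $z\ne0$. There are $\eta_1>0$ and matrices $S^{(j)}$, with $\|S^{(j)}\|\le C(2\eta_1)^{-j}$, such that for $\eta\le\eta_1$ the problem is uniquely solvable and
$$
\Big\|S_\eta-S_0-\sum_{j\ge1}\eta^jS^{(j)}\Big\|\le Ce^{-c/\eta}.
$$
Here $C$ and $\eta_1$ also depend on a lower bound for $|z|$.

**Theorem 3 (periodic slabs through the resonance).** For a periodic slab with $\rho>0$ and $\eta\le\eta_0$,
$$
\|S_\eta-S_0\|\le C(\eta+\eta^2/\rho).
$$

**Theorem 4 (sharpness).** Take $\kappa=0$ and $\mu=1$. Let $\varepsilon=1$ outside the resonators and let $\varepsilon=\varepsilon_i$ be a positive constant inside them. Fix $\gamma_0>0$, put $\omega_0^2=\gamma_0|\partial G|/|G|$, and let $I\subset(0,\infty)$ be a compact interval with $\omega_0$ in its interior. Write $\mathcal E=\sup_{\omega\in I}\|S_\eta-S_0\|$.

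(a) Let $\gamma=\gamma_0-i\rho$. For every $\varepsilon_i$ with at most one exception, and then for every horizontal translate of $G$ inside $Y$ with at most one exception,
$$
\mathcal E\asymp\min(1,\ \eta+\eta^2/\rho)\qquad\text{for all small }\eta,\rho>0 .
$$
The constants depend on the fixed data of the example.

(b) Let $\gamma=\gamma_0+(x_1-L/2)-i\rho$. Along any sequence of positive $(\eta,\rho)\to(0,0)$, one has $\mathcal E\to0$ if and only if $\eta/\rho\to0$.

To my knowledge all four theorems are new. At fixed $\rho$, the exponents in Theorem 1 are the expected ones. Its proof adapts Griso's interpolation [13] and the duality argument of [13, 14]. I do not claim that the powers of $\rho$ in the field estimates are optimal.

Theorems 2–4 rest on an exact reduction to $2\times2$ matrices, inspired by the spatial centre manifolds of Kirchgässner and Mielke [15, 16]. Theorem 4(b) is a rigorous counterpart of the modal-overlap criterion of structural acoustics [17].

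## 2. Proof of Theorem 1

We use the Poincaré inequality in each cell and the scaled trace inequality
$$
\eta\|v_e\|^2_{L^2(\Gamma)}+\eta\|v_i\|^2_{L^2(\Gamma)}\lesssim\|v\|_{L^2}^2+\eta^2\|\nabla v\|_{L^2}^2 .
$$
We also use an extension $v_e\mapsto\tilde v$ from $H^1_\kappa(\Omega_e)$ to $H^1_\kappa(\Omega)$ that is bounded uniformly in $\eta$ [18].

On $V_0=H^1_\kappa(\Omega)\times L^2(\Omega)$ define
$$
\mathfrak a_0((u,w),(v,\psi))=\int_\Omega\Big(A^*\nabla u\cdot\nabla\bar v-b_eu\bar v-b_iw\bar\psi+g(w-u)\overline{(\psi-v)}\Big)+\langle\mathcal Nu,v\rangle .
$$
The homogenized problem is (1.1) for this form, because varying $\psi$ gives $w=gu/z$.

**Lemma 5.** For $\eta\le\eta_0$ and $f\in V'$, the equation $\mathfrak a_\eta(h,\cdot)=f$ has a unique solution, and
$$
\|h\|_V\lesssim\rho^{-1}\|f\|,\qquad |Rh|\lesssim\rho^{-1/2}\|f\| .
$$
The solution of (1.1) satisfies $\|h\|_V\lesssim\rho^{-1/2}|\alpha|$, and $\|S_\eta\|\le1$. The same statements hold for $\mathfrak a_0$. Lipschitz continuity in $x$ is not needed.

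*Proof.* Put $J^2=\eta\|[h]\|_{L^2(\Gamma)}^2$. Let $v$ vanish in $\Omega_e$ and equal the mean of $h$ on each resonator. Testing with $v$ gives
$$
-\int_{\Omega_i}bh\bar v+\eta\int_\Gamma\gamma[h]\bar v=f(v).
$$
Since $\operatorname{Re}b\ge\Lambda^{-1}$, we obtain $\|v\|_{L^2}\lesssim\eta\|\nabla h\|_{L^2}+J+\|f\|$. By the Poincaré and trace inequalities, the same bound holds for $\|h\|_{L^2(\Omega_i)}$, and then for $\|h\|_{L^2(\Omega_e)}$.

Since $\operatorname{Re}\langle\mathcal Nh,h\rangle\ge0$, testing with $h$ gives $\|\nabla h\|_{L^2}^2\lesssim\|h\|_{L^2}^2+J^2+\|f\|\|h\|_V$. Hence, for small $\eta$,
$$
\|h\|_V\lesssim J+\|f\| .
$$
The imaginary part gives
$$
\rho J^2+|Rh|^2\le-\operatorname{Im}f(h).
$$
These two inequalities yield the first two estimates. The adjoint problem is the complex conjugate of the problem with $-\kappa$, so it satisfies the same estimates, and existence follows.

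For (1.1), the last inequality reads
$$
\rho J^2+|Rh-\alpha|^2\le|\alpha|^2,\tag{2.1}
$$
which gives the remaining claims. For $\mathfrak a_0$, take $J=\|w-u\|_{L^2}$ and start by testing with $(0,w)$. ∎

Inequality (2.1) holds for every solution of (1.1), also when $\rho=0$.

We need one regularity fact. If $\int_\Omega A^*\nabla u\cdot\nabla\bar v+\langle\mathcal Nu,v\rangle=\int_\Omega F\bar v+\beta\cdot\overline{Rv}$ for all $v$, then
$$
\|u\|_{H^2}\lesssim\|u\|_{H^1}+\|F\|_{L^2}+|\beta| .\tag{2.2}
$$
Indeed, $A^*$ is Lipschitz, $\mathcal N$ commutes with $x_2$-translations and has nonnegative real part, and $R$ involves only bounded frequencies. Difference quotients in $x_2$ therefore bound $\nabla\partial_2u$. The equation then bounds $\partial_1^2u$.

**Lemma 6.** Let $u\in H^2_\kappa(\Omega)$ and $M=\|u\|_{H^2}$. There are $\mathcal Ku\in H^1_\kappa(\Omega_e)$ and $\ell_u\in H^{-1/2}(\Sigma)$ such that
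$$
\begin{gathered}
\|\mathcal Ku\|_{L^2(\Omega_e)}+\eta\|\nabla\mathcal Ku\|_{L^2(\Omega_e)}+\|\mathcal Ku\|_{L^2(\Sigma)}+\|\ell_u\|_{H^{-1}(\Sigma)}\lesssim\eta M,\\
\|\mathcal Ku\|_{H^{1/2}(\Sigma)}+\|\ell_u\|_{H^{-1/2}(\Sigma)}\lesssim\eta^{1/2}M,\\
\|\mathcal U\nabla(u+\mathcal Ku)-\nabla u-\nabla_y\chi[\nabla u]\|_{L^2(\Omega\times Y^*)}\lesssim\eta M .
\end{gathered}
$$
Moreover, for $v\in H^1_\kappa(\Omega_e)$,
$$
\int_{\Omega_e}A\nabla(u+\mathcal Ku)\cdot\nabla\bar v+\langle\mathcal N\mathcal Ku,v\rangle=\int_\Omega A^*\nabla u\cdot\nabla\bar{\tilde v}+\langle\ell_u,v\rangle+O(\eta M\|v\|_{H^1}).\tag{2.3}
$$

*Proof.* Let $\varphi_n$ be the bilinear hat function at the grid point $\eta n$. Let $\xi_n$ be the mean of $\nabla u$ over the part of its support in the slab, and put $\chi_n=\chi[\xi_n](\eta n,\cdot)$. The periodic field
$$
1_{Y^*}A(\eta n,\cdot)(\xi_n+\nabla\chi_n)-A^*(\eta n)\xi_n
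$$
is divergence-free and has mean zero. It therefore equals $\nabla^\perp\psi_n$ for some $\psi_n\in H^1_{\rm per}(Y)$ of mean zero. Set
$$
\mathcal Ku=\eta\sum_n\varphi_n\,\chi_n(x/\eta),\qquad \Psi=\eta\sum_n\varphi_n\,\psi_n(x/\eta).
$$
Both functions are $\kappa$-quasiperiodic.

Let $Q$ be a cell and $Q^+$ its union with the neighbouring cells in the slab. For $F=\mathcal Ku$ or $F=\Psi$, with norms taken where $F$ is defined,
$$
\|F\|_{L^2(Q)}+\eta\|\nabla F\|_{L^2(Q)}\lesssim\eta\|\nabla u\|_{L^2(Q^+)} .\tag{2.4}
$$
Put $M_Q=\|u\|_{H^2(Q^+)}$. For corners $\eta n,\eta n'$ of $Q$ we have $\|\nabla u-\xi_n\|_{L^2(Q)}\lesssim\eta M_Q$ and
$$
\|\chi_n-\chi_{n'}\|_{H^1}+\|\psi_n-\psi_{n'}\|_{H^1}\lesssim|\xi_n-\xi_{n'}|+\eta|\xi_n|\lesssim M_Q .
$$
Since $\sum\varphi_n=1$, it follows that $\nabla\mathcal Ku=(\nabla\chi_n)(x/\eta)$ and $\nabla\Psi=(\nabla\psi_n)(x/\eta)$ on $Q$, up to $O(\eta M_Q)$ in $L^2$. Summing over cells proves the unfolded estimate. It also gives
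$$
1_{\Omega_e}A\nabla(u+\mathcal Ku)=A^*\nabla u+\nabla^\perp\Psi+O_{L^2}(\eta M).
$$
Integrating the term $\nabla^\perp\Psi$ by parts yields (2.3) with $\ell_u=\mathcal N\mathcal Ku\pm\partial_2\Psi$, the sign depending on the face.

On the $2\eta$-neighbourhood of $\Sigma$, the $L^2$ norm of $\nabla u$ is $O(\eta^{1/2}M)$. So (2.4) and the scaled trace inequality give $\|F\|_{L^2(\Sigma)}\lesssim\eta M$. Cutting $F$ off at distance $c\eta$ from $\Sigma$ gives $\|F\|_{H^{1/2}(\Sigma)}\lesssim\eta^{1/2}M$. The bounds for $\ell_u$ follow because $\mathcal N$ and $\partial_2$ have order one. ∎

*Proof of Theorem 1.* Let $(u,w)$ be the homogenized solution. By Lemma 5 and (2.2),
$$
M:=\|u\|_{H^2}+\|w\|_{L^2}\lesssim\rho^{-1/2}.
$$

**Consistency.** Let $h^a=u+\mathcal Ku$ in $\Omega_e$. On each resonator let $h^a$ be the mean of $w$ over the cell. For $v\in V$, let $\psi$ be the function equal on each cell to the mean of $v_i$ over that cell's resonator. Then
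$$
\mathfrak a_\eta(h^a,v)=\mathfrak a_0((u,w),(\tilde v,\psi))+\langle\ell_u,v\rangle+O(\eta M\|v\|_V).\tag{2.5}
$$
For the gradient and boundary terms this is (2.3). In the remaining terms on both sides, drop $\mathcal Ku$, freeze $x$ in the coefficients on each cell, and replace $u,\tilde v,v_i$ by their local means. Each step costs $O(\eta M\|v\|_V)$, and the resulting expressions coincide.

**Boundary layer.** On $H^1_\kappa(\Omega_e)$ consider the coercive form
$$
\mathfrak c(\phi,v)=\int_{\Omega_e}(A\nabla\phi\cdot\nabla\bar v+\phi\bar v)+\langle\mathcal N\phi,v\rangle .
$$
Let $h^b$ solve $\mathfrak c(h^b,v)=-\langle\ell_u,v\rangle$. Then $\|h^b\|_{H^1}\lesssim\eta^{1/2}M$. We claim that
$$
\|h^b\|_{L^2}+|Rh^b|\lesssim\eta M .\tag{2.6}
$$

Take $F$ supported in $\Omega_e$ and $\beta$ with $\|F\|_{L^2}+|\beta|\le1$. Let $v$ solve $\mathfrak c(\phi,v)=\int\phi\bar F+R\phi\cdot\bar\beta$ for all $\phi$. Let $v^0$ solve the same problem on $\Omega$, with matrix $A^*$ and zero-order coefficient $|Y^*|$. By (2.2), $\|v^0\|_{H^2}\lesssim1$.

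Lemma 6 for the adjoint problem and coercivity give $\|v-v^0-\mathcal Kv^0\|_{H^1(\Omega_e)}\lesssim\eta^{1/2}$. Here the zero-order term is treated as in (2.5). Thus $\|v-v^0\|_{H^{1/2}(\Sigma)}\lesssim\eta^{1/2}$, and
$$
|\langle\ell_u,v\rangle|\le\|\ell_u\|_{H^{-1}}\|v^0\|_{H^1(\Sigma)}+\|\ell_u\|_{H^{-1/2}}\|v-v^0\|_{H^{1/2}(\Sigma)}\lesssim\eta M .
$$
This proves (2.6).

**Conclusion.** Extend $h^b$ by zero to $\Omega_i$ and put $h^r=h-h^a-h^b$. By (2.5), (2.6) and the trace inequality, $\|\mathfrak a_\eta(h^r,\cdot)\|\lesssim\eta\rho^{-1/2}$. Lemma 5 gives
$$
\|h^r\|_V\lesssim\eta\rho^{-3/2},\qquad |Rh^r|\lesssim\eta/\rho .
$$
Now $(S_\eta-S_0)\alpha=R(\mathcal Ku+h^b+h^r)$, which proves the first estimate. Differentiating $zw=gu$ gives $\|\nabla w\|_{L^2}\lesssim\rho^{-3/2}$, so $w$ differs from its cell means by $O(\eta\rho^{-3/2})$. The field estimates now follow from $h=h^a+h^b+h^r$ and Lemma 6.

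Coefficients continuous in $x$ are uniform limits of Lipschitz coefficients satisfying (H), by reflection and mollification. For fixed $\rho$, Lemma 5 shows that the solutions depend continuously on the coefficients in the supremum norm, uniformly in $\eta$. The cell correctors do too. This proves the last assertion. ∎

## 3. Exact transfer matrices

### 3.1 Slowly growing solutions on a cylinder

A *medium* is a sequence of cells $D_n$, $n\in\mathbb Z$, with bounded bilinear forms
$$
Q_n(u,v)=\int_{D_n}A_n\nabla u\cdot\nabla v+\Pi_n(u,v)\qquad\text{on }H^1(D_n).
$$
The cell $D_n$ is $(n,n+1)\times\mathbb R/\mathbb Z$, with or without $ne_1+\overline G$ removed. The matrices $A_n$ are symmetric, with $|A_n|\le\Lambda$ and $\operatorname{Re}A_n\ge\Lambda^{-1}$. All functions have matching traces on the faces $y_1=n$.

Given functionals $f_n\in H^1(D_n)'$, consider the equation
$$
\sum_n\big(Q_n(u,v)+f_n(v)\big)=0\qquad\text{for all compactly supported }v.\tag{3.1}
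$$
The *data* of $u$ on face $j$ are its mean and its flux:
$$
U_j=\int_0^1u(j,y_2)\,dy_2,\qquad F_j=-\sum_{n\ge j}\big(Q_n(u,\varphi)+f_n(\varphi)\big).
$$
Here $\varphi$ has compact support and equals $1$ on that face. By (3.1), $F_j$ does not depend on $\varphi$, and
$$
F_{n+1}-F_n=\Pi_n(u,1)+f_n(1).\tag{3.2}
$$
Call a solution with $f=0$ *slow* if $\|u\|_{H^1(D_n)}=O(e^{\delta|n|})$.

**Lemma 7.** There are $\delta\in(0,1)$ and $\varpi>0$ such that the following hold whenever $\sup_n\|\Pi_n\|<\varpi$.

(a) For each $j$ there is exactly one slow solution with prescribed $(U_j,F_j)$. It depends holomorphically on $(\Pi_n)\in\ell^\infty$, and
$$
\|u\|_{H^1(D_n)}\lesssim e^{\delta|n-j|}|(U_j,F_j)|.
$$
Consequently the matrices $T_n:(U_n,F_n)\mapsto(U_{n+1},F_{n+1})$ are well defined and invertible, and $\|(T_{n+k-1}\cdots T_n)^{\pm1}\|\lesssim e^{\delta k}$.

(b) If two media agree in the cells $|n-j|\le k$, their matrices $T_j$ differ by $O(e^{-9\delta k})$.

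(c) Put $\varpi_j=\sup_ne^{-\delta|n-j|}\|\Pi_n\|$. Let $\tau_j$ be the value of $(T_j)_{12}$ when all $\Pi_n$ are replaced by zero. Then
$$
T_j=\begin{pmatrix}1+O(\varpi_j)&\tau_j+O(\varpi_j)\\ \Pi_j(1,1)+O(\varpi_j^2)&1+O(\varpi_j)\end{pmatrix}.
$$

*Proof.* Take $j=0$. Write $\|u\|_\beta^2=\sum_ne^{-2\beta|n|}\|u\|^2_{H^1(D_n)}$, and define weighted norms of $f$ and $\nabla u$ in the same way. We claim that, for $\beta=\delta$ and $\beta=10\delta$, equation (3.1) with prescribed $(U_0,F_0)$ has a unique solution of finite norm, and
$$
\|u\|_\beta\lesssim|U_0|+|F_0|+\|f\|_\beta .\tag{3.3}
$$

First let $\Pi=0$. Then (3.2) determines all the $F_n$. By Young's convolution inequality, their weighted $\ell^2$ norm is at most $C_\beta(|F_0|+\|f\|_\beta)$. Writing $V_n$ for the face means of $v$, put
$$
\tilde f_n(v)=f_n(v)-F_{n+1}V_{n+1}+F_nV_n .
$$
Then $\tilde f_n(1)=0$, so $|\tilde f_n(v)|\lesssim\|\tilde f_n\|\,\|\nabla v\|_{L^2(D_n)}$. Equation (3.1) together with the prescribed flux is equivalent to
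$$
\sum_n\Big(\int_{D_n}A_n\nabla u\cdot\nabla v+\tilde f_n(v)\Big)=0\qquad\text{whenever }\nabla v\text{ has compact support}.\tag{3.4}
$$
Indeed, for compactly supported $v$ the added terms telescope, and $v=1$ gives nothing. A function equal to $1$ for $y_1\le0$ and to $0$ for large $y_1$ gives the flux condition.

Let $u^\flat(y_1)$ be the piecewise linear interpolant of the $U_n$. By the Poincaré inequality, $\|u-u^\flat\|_{L^2(D_n)}\lesssim\|\nabla u\|_{L^2(D_n)}$. For a compactly supported Lipschitz weight $w(y_1)\ge0$, set
$$
v=w\,(u-u^\flat)+\int_0^{y_1}w\,(u^\flat)',\qquad\text{so that}\qquad \nabla v=w\nabla u+w'(u-u^\flat)e_1 .
$$
Test (3.4) with $\bar v$. Take $w$ to be $e^{-2\beta|y_1|}$ times a cutoff whose length scale tends to infinity. If $\|\nabla u\|_\beta<\infty$, we obtain
$$
c\|\nabla u\|_\beta^2\le C\beta\|\nabla u\|_\beta^2+C\|\tilde f\|_\beta\|\nabla u\|_\beta ,
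$$
with $c,C$ independent of $\beta\le1$. Choose $\delta\le1/10$ with $10C\delta\le c/2$. Since $|U_{n+1}-U_n|\lesssim\|\nabla u\|_{L^2(D_n)}$, Young's inequality gives (3.3), and hence uniqueness.

For finitely supported $\tilde f$, existence follows from the Lax–Milgram lemma on $\{\nabla v\in L^2\}/\mathbb C$. The general case follows by truncating $\tilde f$ and using the estimate. For small $\Pi$, move $\Pi_n(u,\cdot)$ into $f_n$ and sum a Neumann series. This proves the claim.

For (a), use $\beta=\delta$ for existence and $\beta=10\delta$ for uniqueness.

For (b), we may assume $k\ge2$. Let $u,u'$ be the slow solutions in the two media with the same unit data. Let $\phi(y_1)$ be a cutoff equal to $1$ on the cells $|n|<k$ and supported in the cells $|n|\le k$. Then $\phi u'-u$ solves (3.1) in the first medium with zero data and
$$
f_n(v)=Q_n(u',\phi v)-Q_n(\phi u',v).
$$
This vanishes unless $n=\pm k$. So $\|f\|_{10\delta}\lesssim e^{-9\delta k}$, and (3.3) applies.

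For (c), let $u^0$ be the solution for $\Pi=0$ with the same unit data. Apply (3.3) with $\beta=10\delta$ and $f_n=\Pi_n(u,\cdot)$. This gives $\|u-u^0\|_{10\delta}\lesssim\varpi_0$. For the data $(1,0)$ we have $u^0=1$. Now use (3.2). ∎

### 3.2 Eliminating the resonators

Put $y=x/\eta$, $\lambda=\eta^2$ and $\vartheta=\eta\kappa$. A resonator cell contributes the symmetric bilinear form
$$
\int_{Y\setminus\partial G}A\nabla h\cdot\nabla\phi+\lambda B(h,\phi),\qquad B(h,\phi)=-\int_Ybh\phi+\int_{\partial G}\gamma[h][\phi].
$$
Write $H^1(G)=\mathbb C1_G\oplus H$, where $H$ consists of the functions of mean zero. For small $\lambda$ the form is invertible on $H$. Eliminating this component by a Schur complement replaces $B$ by a symmetric form $B_\lambda=B+O(\lambda)$ on $H^1(Y^*)\oplus\mathbb C1_G$, holomorphic in $\lambda$. In particular,
$$
\zeta(\lambda):=B_\lambda(1_G,1_G)=z-\lambda d+O(\lambda^2).\tag{3.5}
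$$
Here $d=B(1_G,w)$, where $w\in H$ solves $\int_GA\nabla w\cdot\nabla\phi=B(1_G,\phi)$ for $\phi\in H$.

If $\zeta\neq0$, we can eliminate the constant as well. With $t=\lambda/\zeta$, the remaining form on $H^1(Y^*)$ is
$$
\int_{Y^*}A\nabla h\cdot\nabla\phi+\lambda B_\lambda(h,\phi)-t\,B_\lambda(h,1_G)B_\lambda(1_G,\phi).\tag{3.6}
$$
Substituting $h=e^{i\vartheta y_2}u$ and $\phi=e^{-i\vartheta y_2}v$ gives a cell form as in §3.1.

We now treat $p=(\vartheta,\lambda,t)$ as three independent complex parameters. Then $\Pi$ is holomorphic in $p$, and
$$
\|\Pi\|\lesssim|p|,\qquad \Pi(1,1)=\lambda(g-b_e)-tg^2+O(|p|^2).\tag{3.7}
$$
These bounds do not involve $1/z$. For an air cell we make the same substitution in $\int(\nabla h\cdot\nabla\phi-\lambda\omega^2h\phi)$.

### 3.3 From transfer matrices to scattering matrices

The slab occupies the cells $0\le n<N$. In the air, separation of variables shows that a solution is slow exactly when its nonzero Fourier modes decay. Put $D=\operatorname{diag}(1,1/\eta)$. Whenever Lemma 7 applies,
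$$
P_\eta=D\,T_{N-1}\cdots T_0\,D^{-1}
$$
is therefore the exact map from the Cauchy data of the propagating mode at $x_1=0$ to those at $x_1=L$.

For a transfer matrix $P$, put $\hat P=W^{-1}PW$ with $W=\begin{pmatrix}1&1\\ i\nu&-i\nu\end{pmatrix}$. The associated scattering matrix $S$ satisfies
$$
S=\frac1{\hat P_{22}}\begin{pmatrix}-\hat P_{21}&1\\ \det P&\hat P_{12}\end{pmatrix},\qquad \hat P=\frac1{S_{12}}\begin{pmatrix}-\det S&S_{22}\\-S_{11}&1\end{pmatrix}.\tag{3.8}
$$

Let $P$ be $P_\eta$ or the homogenized transfer matrix $P_0$. If $\hat P_{22}=0$, there would be a nonzero outgoing wave with no incoming wave, contrary to (2.1). So the scattering problem is uniquely solvable and $\|S\|\le1$. By (3.8),
$$
|\hat P_{22}|\ge1,\qquad |\hat P_{22}|\asymp\|P\| .\tag{3.9}
$$
It also follows that
$$
\|S_\eta-S_0\|\asymp\|P_\eta-P_0\|\qquad\text{as long as }P_\eta,P_0\text{ stay bounded}.\tag{3.10}
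$$

## 4. The periodic slab and the proof of Theorem 2

Put $a=A^*_{11}$ and $a'=A^*_{12}$. Integrating the homogenized ordinary differential equation gives
$$
P_0=e^{-iL\kappa a'/a}e^{LZ_0},\qquad Z_0=\begin{pmatrix}0&1/a\\-ak_0^2&0\end{pmatrix},\qquad ak_0^2=b^*-\kappa^2\frac{\det A^*}a .
$$
Write
$$
q=|\vartheta|^2+|\lambda|+|t|,\qquad a\Delta_0=tg^2-\lambda(g-b_e)-\vartheta^2\frac{\det A^*}a .
$$

**Proposition 8.** On a fixed neighbourhood of $p=0$ there are a holomorphic scalar $s$ and holomorphic matrices $X,M_\pm$, with $\operatorname{tr}X=0$, such that
$$
T_{N-1}\cdots T_0=e^{iNs}M_+e^{NX}M_-+O(e^{-2\delta N}).
$$
They satisfy
$$
s=-\vartheta a'/a+O(|\vartheta|q),\qquad \Delta:=\det X=\Delta_0+O(q^2),
$$
$$
X=\begin{pmatrix}O(q)&1/a+O(|p|)\\-a\Delta_0+O(q|p|)&O(q)\end{pmatrix},\qquad M_\pm=\begin{pmatrix}1+O(|p|)&O(1)\\O(|p|^2)&1+O(|p|)\end{pmatrix}.
$$

*Proof.* **Factorization.** Let $T$ be the transfer matrix of the infinite periodic medium. Let $T_n^-$ belong to the medium with air for $n<0$ and resonators for $n\ge0$. By Lemma 7(a,b), consecutive terms of the sequence $T^{-k}T^-_{k-1}\cdots T^-_0$ differ by $O(e^{-7\delta k})$. So the sequence has a holomorphic limit $M_-$, and
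$$
T^-_{k-1}\cdots T_0^-=T^kM_-+O(e^{-6\delta k}).
$$
For $k=\lfloor N/2\rfloor$ and $0\le n<k$, we have $T_n-T_n^-=O(e^{-9\delta k})$. Telescoping gives $T_{k-1}\cdots T_0=T^kM_-+O(e^{-6\delta k})$. The same construction at the right face gives $T_{N-1}\cdots T_k=M_+T^{N-k}+O(e^{-6\delta k})$. Multiplying,
$$
T_{N-1}\cdots T_0=M_+T^NM_-+O(e^{-2\delta N}).
$$

**The boundary matrices.** At $p=0$ every factor in $T^{-k}T^-_{k-1}\cdots T^-_0$ is upper triangular with unit diagonal. Hence the linear Taylor term of the $(2,1)$ entry of the product is the sum of those of the factors. By Lemma 7(c), this term is the same for $T$ and for every $T_n^-$ with $n\ge0$. It has the opposite sign for $T^{-1}$. The sum is therefore zero. Passing to the limit and using Cauchy's estimates gives the stated form of $M_-$. The argument for $M_+$ is the same.

**The bulk matrix.** First take $\lambda=t=0$. Then (3.2) reads
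$$
F_1-F_0=-i\vartheta\int_{Y^*}e_2\cdot A(\nabla u+i\vartheta ue_2).
$$
By uniqueness in (3.3), the slow solution with data $(0,1)$ is
$$
u=a^{-1}(y_1+\chi[e_1])+\text{const}+O(\vartheta),
$$
and the one with data $(1,0)$ is
$$
u=1+i\vartheta\Big(\chi[e_2]-\frac{a'}a(y_1+\chi[e_1])+\text{const}\Big)+O(\vartheta^2).
$$
The coefficient $a'/a$ is forced by the condition of zero flux. Inserting these expansions, and using Lemma 7(c) and (3.7) for the terms linear in $\lambda$ and $t$, gives
$$
T=\begin{pmatrix}1-i\vartheta a'/a+O(q)&1/a+O(|p|)\\-a\Delta_0+O(q|p|)&1-i\vartheta a'/a+O(q)\end{pmatrix}.
$$

The spectrum of $T$ is near $1$, so we may write $\log T=isI+X$ with $X$ traceless. The traceless part of $T$ is $e^{is}\frac{\sin\sqrt\Delta}{\sqrt\Delta}X=(1+O(|p|))X$. This gives the stated form of $X$. Together with $e^{2is}=\det T$, it also gives
$$
\Delta=\Delta_0+O(q|p|),\qquad s=-\vartheta a'/a+O(q).\tag{4.1}
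$$

**Reciprocity.** By Lemma 7(a), for small $\theta$ the number $e^{i\theta}$ is an eigenvalue of $T$ exactly when there is a nonzero solution with $u(y+e_1)=e^{i\theta}u(y)$. Equivalently, (3.6) has a nonzero $(\theta,\vartheta)$-quasiperiodic null vector $h$ when tested against all $(-\theta,-\vartheta)$-quasiperiodic $\phi$.

This pairing is Fredholm of index zero, and (3.6) is symmetric. So the condition is invariant under $(\theta,\vartheta)\mapsto(-\theta,-\vartheta)$. The admissible values are $\theta=s\pm\sqrt\Delta$. Hence $s$ is odd and $\Delta$ is even in $\vartheta$. Removing the Taylor terms of the wrong parity from (4.1) completes the proof. ∎

We return to the physical parameters $p=(\eta\kappa,\eta^2,\eta^2/\zeta(\eta^2))$. Put
$$
K=|z|^{-1/2}\gtrsim1,\qquad r=\eta+\eta^2K^2,
$$
and suppose that $\eta K\le c$ with $c$ small. Then $t=\eta^2/z+O(\eta^4K^4)$, $q\lesssim\eta^2K^2$ and $|p|\lesssim r$. By (1.2), $\Delta_0=\eta^2k_0^2+O(\eta^4K^4)$.

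Set $Z=\eta^{-1}DXD^{-1}$, $\tilde M_\pm=DM_\pm D^{-1}$ and $k^2=\Delta/\eta^2$, so that $Z^2=-k^2I$. Let $E_{jl}$ denote the matrix units. Proposition 8 becomes
$$
P_\eta=\mathcal P(\eta)+O(e^{-c/\eta}),\qquad \mathcal P(\eta)=e^{iLs/\eta}\tilde M_+e^{LZ}\tilde M_-,\tag{4.2}
$$
with
$$
\begin{gathered}
s/\eta=-\kappa a'/a+O(r),\qquad k^2=k_0^2+O(\eta^2K^4),\\
Z=Z_0+\begin{pmatrix}O(\eta K^2)&O(r)\\O(rK^2)&O(\eta K^2)\end{pmatrix},\qquad \tilde M_\pm=I+O(r)+O(\eta^3K^4)E_{21}.
\end{gathered}\tag{4.3}
$$

*Proof of Theorem 2.* The function $\mathcal P$ is holomorphic for complex $\eta$ with $0<|\eta|<c/K$. The bounds (4.3) hold there, with $|\eta|$ in the error terms. So the singularity at zero is removable and $\mathcal P(0)=P_0$. By (3.9), the matrix obtained from $\mathcal P(\eta)$ through (3.8) is holomorphic and bounded on a disc $|\eta|\le2\eta_1$. Let $S^{(j)}$ be its Taylor coefficients. Cauchy's estimates, (4.2) and §3.3 prove the theorem. ∎

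## 5. Proof of Theorem 3

Put $\epsilon=\eta+\eta^2/\rho$. Since $\|S_\eta\|,\|S_0\|\le1$, we may assume that $\epsilon$ is small. As $K^2\lesssim1/\rho$, the number $\eta K$ is then small and $r\lesssim\epsilon$.

For $K\le K_0$, Theorem 2 gives the error $O(\eta)$. So let $K\ge K_0$, with $K_0$ a large constant. By (1.2), $|k_0|\asymp K$. Choose the root $k$ with $|k-k_0|\lesssim\eta^2K^3$.

**Step 1: isolating the phase error.** Define
$$
P'=e^{-iL\kappa a'/a}\big(\cos kL\;I+\sin kL\;Z_0/k_0\big),\qquad n(k)=|\cos kL|+K|\sin kL| .
$$
Then $\|P'\|\asymp n(k)$ and $\|P_0\|\asymp n(k_0)$. The inequalities $|\sin w|\ge\sinh|\operatorname{Im}w|$ and $|\cos w|+|\sin w|\ge e^{|\operatorname{Im}w|}$ give
$$
n(k)\gtrsim e^{L|\operatorname{Im}k|}\big(1+K\min(1,L|\operatorname{Im}k|)\big).\tag{5.1}
$$

We have $e^{LZ}=\cos kL\,I+\sin kL\,Z/k$, and $Z/k-Z_0/k_0=O(rK)$ by (4.3). Multiplying $e^{LZ}$ by $E_{21}$ on either side discards its $(2,1)$ entry. Its diagonal entries are $O(e^{L|\operatorname{Im}k|})$, and its $(1,2)$ entry is $O(K^{-1}e^{L|\operatorname{Im}k|})$. Hence (4.2) gives
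$$
\|P_\eta-P'\|\lesssim r\,n(k)+\eta^3K^4e^{L|\operatorname{Im}k|}.\tag{5.2}
$$
This step used only $K\ge K_0$ and $\eta K\le c$.

**Step 2: attenuation.** The polynomial $\mathsf p(\xi)=A^*(\xi,\kappa)\cdot(\xi,\kappa)-b^*$ has the roots $\xi_\pm=-\kappa a'/a\pm k_0$. For real $\xi$, (1.3) gives $-\operatorname{Im}\mathsf p(\xi)\gtrsim\rho K^4$. Taking $\xi=\operatorname{Re}\xi_\pm$ shows that $|\operatorname{Im}\xi_\pm|\gtrsim\rho K^3$.

The roots lie in opposite half-planes. Otherwise the argument of $\mathsf p$ would change by $\pm2\pi$ along $\mathbb R$, which is impossible because $\operatorname{Im}\mathsf p<0$. Thus
$$
\tau:=L|\operatorname{Im}k_0|\gtrsim\rho K^3,\qquad |k-k_0|\lesssim\epsilon\tau .
$$
In particular $\tau/2\le L|\operatorname{Im}k|\le2\tau$. By (5.1) and (5.2),
$$
\frac{\|P_\eta-P'\|}{n(k)}\lesssim r+\frac{\eta^3K^3}{\min(1,\tau)}\lesssim r+(\eta K)^3+\frac{\eta^3}\rho\lesssim\epsilon .
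$$
By (3.9), $|\hat P'_{22}|\asymp n(k)$. The first rows of the scattering matrices (3.8) for $P_\eta$ and $P'$ therefore differ by $O(\epsilon)$.

**Step 3: comparing $P'$ with $P_0$.** Let $\tau_+=\max(\tau,L|\operatorname{Im}k|)$. Direct expansion gives
$$
\hat P'_{21}\hat P_{0,22}-\hat P_{0,21}\hat P'_{22}=O(K)\sin\big((k-k_0)L\big).
$$
Both this quantity and $\hat P'_{22}-\hat P_{0,22}$ are $O(K|k-k_0|e^{\tau_+})$. On the other hand, (3.9) and (5.1) give
$$
|\hat P'_{22}\hat P_{0,22}|\asymp n(k)n(k_0)\gtrsim K\tau e^{\tau_+}.
$$
So the first rows of the scattering matrices for $P'$ and $P_0$ differ by $O(|k-k_0|/\tau)=O(\epsilon)$.

This proves the estimate for the first row of $S_\eta-S_0$. Applying it to the slab reflected by $x_1\mapsto L-x_1$ gives the second row. ∎

## 6. Proof of Theorem 4

Here $\kappa=0$, $a>0$, $b_i=\omega^2|G|$ and $b^*=\omega^2+b_i^2/z$.

### 6.1 The periodic example

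The upper bound follows from Theorem 3 and $\mathcal E\le2$. We prove two lower bounds.

**The term $\eta^2/\rho$.** At $\vartheta=\lambda=0$, the form (3.6) is $\int_{Y^*}\nabla h\cdot\nabla\phi-tg^2\langle h\rangle\langle\phi\rangle$, where the brackets denote means over $\partial G$. Hence
$$
a\Delta(0,0,t)=tg^2+c_G(tg^2)^2+O(t^3),
$$
with $c_G$ depending only on $G$. In (3.5) we have $d=\varepsilon_ig^2d_G$, where
$$
d_G=\sup_{0\ne\phi\in H}|\langle\phi\rangle|^2\big/\|\nabla\phi\|_{L^2(G)}^2>0 .
$$
Translating $G$ changes neither $d_G$ nor the Bloch multipliers, and so it does not change $c_G$. Since $t=\eta^2/z+\eta^4d/z^2+O(\eta^6K^6)$, we obtain
$$
a(k^2-k_0^2)=(\varepsilon_id_G+c_G)\frac{g^4\eta^2}{z^2}+O(\eta^2K^2+\eta^4K^6).\tag{6.1}
$$
We exclude the value $\varepsilon_i=-c_G/d_G$.

Put $\varrho=\rho+\eta^2$, and note that $z=(\omega_0^2-\omega^2)|G|-i\rho|\partial G|$. As $\operatorname{Re}z$ runs over $[\sqrt\varrho,4\sqrt\varrho]$, we have $K\asymp\varrho^{-1/4}$, and $\operatorname{Re}k_0$ covers an interval of length $\gtrsim K$. Choose a frequency in this range with $L\operatorname{Re}k_0\in\pi\mathbb Z$.

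At this frequency $\eta^2K^2\lesssim\eta$. The formula for $b^*$ and (6.1) give
$$
|\operatorname{Im}k_0|\lesssim\rho K^3\lesssim K^{-1},\qquad |k-k_0|\asymp\eta^2K^3\lesssim K^{-1}.
$$
So $P'$ and $P_0$ are bounded, and
$$
|P'_{21}-P_{0,21}|=|ak_0|\,|\sin kL-\sin k_0L|\asymp\eta^2K^4\asymp\eta^2/\varrho .
$$
By (5.2), $\|P_\eta-P'\|\lesssim\eta$. Thus (3.10) gives
$$
\mathcal E\ge c\,\frac{\eta^2}{\rho+\eta^2}-C\eta .\tag{6.2}
$$

**The term $\eta$.** Fix $\omega\in I$ slightly above $\omega_0$, so that $k_0^2<0$ when $\rho=0$. Then
$$
\hat P_{0,21}=\frac i2\Big(\frac\omega{ak_0}-\frac{ak_0}\omega\Big)\sin k_0L\ne0,
$$
and so $(S_0)_{11}\neq0$. The host medium is air. Translating $G$ by $le_1$ therefore multiplies $(S_\eta)_{11}$ by $e^{2i\omega l\eta}$, while leaving $S_0$ unchanged. It adds $2i\omega l(S_0)_{11}$ to $S^{(1)}_{11}$.

Hence $S^{(1)}\ne0$ at $\rho=0$ for all $l$ with at most one exception. The construction of $S^{(1)}$ is continuous in $\rho$, by Lemma 7(a). Theorem 2 therefore gives $\mathcal E\ge c\eta$ for small $\eta$ and $\rho$. Combining this with (6.2) gives $\mathcal E\gtrsim\eta+\eta^2/(\rho+\eta^2)$, which proves (a).

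### 6.2 The graded example

If $\eta/\rho\to0$, apply Theorem 1. Otherwise pass to a subsequence with $\rho/\eta\to r_0\in[0,\infty)$. We choose frequencies for which $P_\eta$ and $P_0$ have different finite limits. By (3.10), this suffices.

Put $x_\omega=L/2+(\omega^2-\omega_0^2)|G|/|\partial G|$, so that $z(x)=|\partial G|(x_1-x_\omega-i\rho)$. Let $\bar y$ be the mean of $y_1$ over $\partial G$, and let $n_0=\lfloor N/2\rfloor$. Choose $\omega$ so that $x_\omega=\eta(n_0+\bar y+\frac12)$. Then $\omega\to\omega_0$.

Apply §3.2 to each cell with its own coefficients. In cell $n$ the value of $z$ is
$$
z_n=\eta|\partial G|\big(n-n_0-\tfrac12-i\rho/\eta\big).
$$
Let $\pi_n=\eta/(1+|n-n_0|)$. We have $\|\Pi_n\|\lesssim\pi_n$ in the slab and $\|\Pi_n\|\lesssim\eta^2$ in the air. So Lemma 7 applies, with $\varpi_n\lesssim\pi_n$ for $0\le n<N$. By (3.5) and (3.7),
$$
\Pi_n(1,1)=-\eta^2b_n^*+O(\pi_n^2),\qquad b_n^*=\omega^2+b_i^2/z_n .
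$$
By Lemma 7(b), $\tau_n=1/a+O(e^{-9\delta\min(n,N-n)})$. Write $\mathcal L(w)=I+wE_{21}$. Lemma 7(c) now gives
$$
DT_nD^{-1}=\mathcal L(-\eta b_n^*)+\frac\eta aE_{12}+R_n,\qquad \sum_{n=0}^{N-1}\|R_n\|\lesssim\eta|\log\eta| .
$$

We remove the singular term using the partial sums
$$
\Phi_n=\eta\sum_{0\le j<n}b_j^*=\omega^2\eta n+\frac{b_i^2}{|\partial G|}\sum_{0\le j<n}\frac1{j-n_0-\frac12-i\rho/\eta}.
$$
Pairing the terms symmetric about $n_0+\frac12$ shows that $|\Phi_n|\lesssim1+|\log(\eta(1+|n-n_0|))|$. The paired terms have the limiting sum
$$
\sum_{j\ge1}\frac{2ir_0}{(j-\frac12)^2+r_0^2}=i\pi\tanh\pi r_0 .
$$
Put $B_0=\omega_0^4|G|^2/|\partial G|$ and $\Phi(x)=\omega_0^2x+B_0\log|2x/L-1|$. Then
$$
\Phi_{\lfloor x/\eta\rfloor}\to\Phi(x)+c_11_{x>L/2},\qquad c_1=i\pi B_0\tanh\pi r_0 .
$$
This holds pointwise on $[0,L]\setminus\{L/2\}$. By the logarithmic bound it also holds in $L^2(0,L)$. Moreover,
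$$
\mathcal L(\Phi_{n+1})\,DT_nD^{-1}\mathcal L(-\Phi_n)=I+\frac\eta a\mathcal L(\Phi_{n+1})E_{12}\mathcal L(-\Phi_n)+O(\|R_n\|\log^2\eta).
$$
These factors tend uniformly to $I$. Their logarithms, divided by $\eta$ and viewed as step functions, converge in $L^1(0,L)$. By Gronwall's inequality, their product converges to the propagator of the limiting linear equation.

Let $\mathcal Y_1,\mathcal Y_2$ be the propagators of $\mathcal Y'=a^{-1}\mathcal L(\Phi)E_{12}\mathcal L(-\Phi)\mathcal Y$ over $[0,L/2]$ and $[L/2,L]$. The coefficients of this equation are integrable, so both propagators are invertible. We have shown that
$$
P_\eta\to P^{(c_1)},\qquad\text{where}\qquad P^{(c)}=\mathcal L(-\Phi(L))\,\mathcal Y_2\,\mathcal L(-c)\,\mathcal Y_1 .
$$

The homogenized system has generator $a^{-1}E_{12}-b^*(x)E_{21}$. Make the same substitution with $\int_0^xb^*$ in place of $\Phi_n$. Explicit integration shows that this function converges, in $L^2$ and at $x=L$, to $\Phi+c_01_{x>L/2}$ with $c_0=i\pi B_0$. Hence $P_0\to P^{(c_0)}$.

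The map $c\mapsto P^{(c)}$ is injective, and $c_1\ne c_0$ because $\tanh\pi r_0<1$. This proves (b). ∎
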